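\documentclass[11pt]{amsart}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{Norm Bounds for Every Root of an Ehrhart Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B. Braun showed that the roots of the Ehrhart polynomial of a $d$-dimensional lattice polytope lie within distance $d(d-\frac12)$ of $-\frac12$. We prove that the $m^{th}$ most distant root lies within distance $2d^2/(\pi m)$, for every $d$ and $m$ and for every polynomial with a non-negative $h^*$-vector. The bound is asymptotically attained in this class for each fixed even $m$, and it is asymptotically attained by lattice simplices whenever $m\to\infty$ and $m=o(d)$.
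\end{abstract}
\maketitle

A \textit{lattice polytope} is the convex hull $P$ of finitely many points of a lattice. E. Ehrhart, \cite{E}, proved that if $P$ has dimension $d$, then there is a polynomial $L_P$ of degree $d$, the \textit{Ehrhart polynomial} of $P$, whose value at a positive integer $n$ counts the lattice points in $nP$. We will expand polynomials of degree $d\geq 1$ in the basis
$$b_j(z):=\binom{z+d-j}{d},\qquad 0\leq j\leq d.$$
Following \cite{BD}, we call a non-zero polynomial $\sum_j h_jb_j$ \textit{Stanley non-negative}, or \textit{SNN}, if all the $h_j$ are non-negative real numbers. Roots are always counted with multiplicity.

In \cite{B}, Braun improved the factorial bound of \cite{BDDPS} by showing that every root of an SNN polynomial satisfies $|z+\frac12|\leq d(d-\frac12)$. The order $d^2$ is correct: Bey, Henk and Wills, \cite{BHW}, found Ehrhart polynomials with a root of norm asymptotic to $d^2/(2\pi)$, and Braun and Develin, \cite{BD}, showed that $b_0+b_d$ has a root of norm $d^2/\pi+O(1)$. Pfeifle, \cite{P}, then determined exactly which complex numbers are roots of SNN polynomials of degree $d$; see also \cite{K} for polynomials whose roots all have real part $-\frac12$. These results say where a single root can lie. They do not limit how many roots of one polynomial can be large simultaneously. Our main result does:

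\begin{Theorem}\label{main}
Let $z_1,\ldots,z_d$ be the roots of an SNN polynomial of degree $d$, listed in order of decreasing distance from $-\frac12$. Then
$$\left|z_m+\frac12\right|\leq\frac{2d^2}{\pi m}\qquad\text{for } 1\leq m\leq d.$$
\end{Theorem}

Since real roots lie in $[-d,d-1]$ and the others come in conjugate pairs, the case $m=2$ shrinks Braun's radius to $\max\{d^2/\pi,\,d-\frac12\}$. The constant $1/\pi$ here is the one already visible in \cite{BD} and \cite{P}; the main point is the decay in $m$. For every $R>0$, at most $2d^2/(\pi R)$ roots lie outside the disc with center $-\frac12$ and radius $R$. For instance, at least half of the roots lie within distance $4d/\pi$ of $-\frac12$.

For roots beyond distance $d-\frac12$ we prove a stronger statement, which controls a harmonic mean and improves when the last $h_j$ vanish.

\begin{Theorem}\label{degree}
Let $1\leq s\leq d$, let $f=\sum_{j=0}^{s}h_jb_j$ be SNN, and set
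$$c:=\frac{d-s+1}{2},\qquad a:=\frac{d+s-1}{2}.$$
Choose any $m\geq1$ roots $z$ of $f$ with $|z+c|>a$, and let $R$ be the harmonic mean of the $m$ numbers $|z+c|$. Then
$$R\leq\frac{2sd}{\pi m}.$$
In particular, every root of $f$ satisfies $|z+c|\leq\max\{a,\,sd/\pi\}$.
\end{Theorem}

The identity $f=\sum_jh_jb_j$ is equivalent to $\sum_{n\geq0}f(n)x^n=\sum_jh_jx^j/(1-x)^{d+1}$. When $f=L_P$, the numerator is called the \textit{$h^*$-polynomial} of $P$. Both theorems therefore apply to all lattice polytopes, by the following result of R. Stanley.

\begin{Theorem} (see \cite{S}.) The $h^*$-polynomial of a lattice polytope has non-negative integer coefficients.
\end{Theorem}

\noindent Our bounds are asymptotically attained by the polynomials with numerator $(1+x^q)^k$.

\begin{Theorem}\label{sharp}
For positive integers $k,q,d$ with $kq\leq d$, let $f_{k,q,d}:=\sum_{j=0}^{k}\binom{k}{j}b_{jq}$.
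\begin{enumerate}
\item If $(k+1)q\leq d+1$, then $f_{k,q,d}$ is the Ehrhart polynomial of a $d$-dimensional lattice simplex.
\item For each $\varepsilon\in(0,1)$ there is a $q_0$ such that, for all $q\geq q_0$, $k\geq1$ and $d\geq kq$, the polynomial $f_{k,q,d}$ has more than $(2-\varepsilon)k$ roots with $|z+\frac12|>(1-\varepsilon)dq/\pi$.
\end{enumerate}
\end{Theorem}

Taking $s=kq$ and $q\to\infty$, we see that the constant in Theorem \ref{degree} cannot be lowered for any even $m=2k$, even for lattice simplices. For Theorem \ref{main} the conclusion is as follows.

\begin{Corollary}\label{asymptotic}
Let $r_m(d)$ and $e_m(d)$ be the suprema of $|z_m+\frac12|$ over SNN polynomials and over Ehrhart polynomials of degree $d$, respectively. If $m\to\infty$ and $m/d\to0$, then
$$e_m(d)\sim r_m(d)\sim\frac{2d^2}{\pi m}.$$
If $k$ is fixed and $d\to\infty$, then
$$r_{2k}(d)\sim\frac{d^2}{\pi k}\qquad\text{and}\qquad e_{2k}(d)\geq(1-o(1))\frac{d^2}{\pi(k+1)}.$$
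\end{Corollary}

The model for our argument is a theorem of Obrechkoff, \cite{O}: a polynomial $p$ of degree $n$ with non-negative coefficients has at most $2\alpha n/\pi$ non-zero roots in the sector $|\Arg t|\leq\alpha$. Eremenko and Fryntov, \cite{EF}, derived an averaged form of this from the inequality $|p(t)|\leq p(|t|)$. We borrow their idea of comparing $\log|p|$ on a ray with $\log p$ on the positive axis. A M\"obius transformation turns an SNN polynomial into one with non-negative coefficients, but applying Obrechkoff's theorem to the result loses a factor of about $2$ when $s=d$. We recover this factor by using the known roots of the $b_j$.

Let $f$, $s$, $c$ and $a$ be as in Theorem \ref{degree}, and put
$$w:=z+c,\qquad \rho_l:=c+l\quad(0\leq l<s).$$
Then $\rho_0\geq\frac12$, $\rho_{s-1}=a$ and $\sum_l2\rho_l=sd$. The roots of $b_j$ are $j-d,\ldots,j-1$. Thus $b_0,\ldots,b_s$ share the roots $z=-1,\ldots,-(d-s)$, all of which have $|w|<a$. Removing them from $f$ leaves a constant multiple of
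$$g(w):=\sum_{j=0}^{s}h_jg_j(w),\qquad g_j(w):=\prod_{0\leq l<j}(w-\rho_l)\prod_{0\leq l<s-j}(w+\rho_l).$$
Let $w_1,\ldots,w_s$ be the roots of $g$. None of them is real with $|w|>a$, since at such a point all the $g_j$ have the same sign. Let
$$\alpha(w):=\left|\Arg\frac{w-a}{w+a}\right|\in[0,\pi]$$
be the angle under which $[-a,a]$ is seen from $w$, with $\alpha(\pm a):=\pi$. Finally, set
$$\Theta(\psi):=2\sum_{l=0}^{s-1}\arctan\left(\frac{\rho_l}{a}\tan\frac{\psi}{2}\right),\qquad 0\leq\psi<\pi,$$
and write $y_+:=\max\{y,0\}$.

\begin{Lemma}\label{angles}
For $0<\varphi<\pi$,
$$\pi\sum_{\nu=1}^{s}\bigl(\varphi-\alpha(w_\nu)\bigr)_+\leq\int_0^\varphi\Theta(\psi)\,d\psi.$$
\end{Lemma}

\begin{proof}
Substitute $w=a(1+t)/(1-t)$. Put $v_l:=\rho_l/a\in(0,1]$ and $p_v(t):=(1-v)+(1+v)t$. Then
$$G(t):=\frac{(1-t)^s}{a^s}\,g(w)=\sum_{j=0}^{s}h_jG_j(t),\qquad G_j:=\prod_{l<j}p_{v_l}\prod_{l<s-j}p_{-v_l},$$
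and each $G_j$ is positive on $(0,\infty)$. We will bound
$$I:=\int_0^\infty\log\frac{|G(xe^{i\varphi})|}{G(x)}\,\frac{dx}{x}$$
from above and from below.

For $|v|\leq1$ and $x>0$, let $\lambda_v(x):=|p_v(xe^{i\varphi})|/p_v(x)$, so that
$$\lambda_v(x)^2=1-\frac{4(1-v^2)\,x\sin^2(\varphi/2)}{\bigl((1+x)-v(1-x)\bigr)^2}.$$
This formula shows that $\lambda_v(1/x)=\lambda_{-v}(x)$, and that
$$\lambda_u(x)\leq\lambda_{-u}(x)\leq\lambda_{-v}(x)\qquad\text{for } 0<x\leq1 \text{ and } 0\leq u\leq v\leq1.$$
Now $G_j$ is obtained from $G_0$ by replacing $p_{-v_{l+s-j}}$ with $p_{v_l}$ for each $l<j$, and $v_l\leq v_{l+s-j}$. Hence $|G_j(xe^{i\varphi})|\leq G_j(x)\prod_l\lambda_{-v_l}(x)$ for $x\leq1$. Because the $h_j$ are non-negative,
$$|G(xe^{i\varphi})|\leq G(x)\prod_{l=0}^{s-1}\lambda_{-v_l}(x)\qquad\text{for } 0<x\leq1.$$
For $x\geq1$, comparison with $G_s$ gives the same inequality with $\lambda_{-v_l}(1/x)$ in place of $\lambda_{-v_l}(x)$. Therefore $I\leq2\sum_lJ_{v_l}(\varphi)$, where, with $\kappa:=(1-v)/(1+v)\in[0,1)$,
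$$J_v(\varphi):=\int_0^1\log\frac{|1+\kappa xe^{i\varphi}|}{1+\kappa x}\,\frac{dx}{x}=\sum_{n\geq1}\frac{(-1)^{n-1}\kappa^n(\cos n\varphi-1)}{n^2}.$$
We have $J_v(0)=0$ and
$$J_v'(\varphi)=-\Arg(1+\kappa e^{i\varphi})=-\frac{\varphi}{2}+\arctan\left(v\tan\frac{\varphi}{2}\right).$$
It follows that
\begin{equation}\label{upper}
I\leq-\frac{s\varphi^2}{2}+\int_0^\varphi\Theta(\psi)\,d\psi.
\end{equation}

For the lower bound we use the fact that, for $|\beta|\leq2\pi$,
$$K(\beta):=\int_0^\infty\log\frac{|x-e^{i\beta}|}{x+1}\,\frac{dx}{x}=-2\sum_{n\geq1}\frac{\cos n\beta-(-1)^n}{n^2}=-\frac{(\pi-|\beta|)^2}{2}.$$
Here the series comes from folding $(1,\infty)$ onto $(0,1)$ and expanding the logarithms. As $G$ is real, we may replace $|G(xe^{i\varphi})|$ in $I$ by $|G(xe^{i\varphi})G(xe^{-i\varphi})|^{1/2}$. Up to a constant, $G$ is the product of the factors $(a-w_\nu)+(a+w_\nu)t$. If $w_\nu\neq\pm a$, this factor vanishes at $(w_\nu-a)/(w_\nu+a)$. Rescaling $x$ and writing $\alpha=\alpha(w_\nu)$, we find that it contributes
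$$\frac{K(\alpha-\varphi)+K(\alpha+\varphi)}{2}-K(\alpha)=-\frac{\varphi^2}{2}+\pi(\varphi-\alpha)_+$$
to $I$. If $w_\nu=\pm a$, the factor contributes $0$, which exceeds the right-hand side. So
$$I\geq-\frac{s\varphi^2}{2}+\pi\sum_{\nu=1}^{s}\bigl(\varphi-\alpha(w_\nu)\bigr)_+,$$
and comparing with \eqref{upper} proves the lemma.
\end{proof}

\begin{Lemma}\label{theta}
For $0\leq\psi<\pi$, we have $\Theta(\psi)\leq\frac{sd}{a}\arsinh\left(\tan\frac{\psi}{2}\right)$.
\end{Lemma}

\begin{proof}
Both sides vanish at $\psi=0$, so it is enough to compare their derivatives with respect to $\sigma:=a^{-1}\tan(\psi/2)$. Let $A_l:=(1+\rho_l^2\sigma^2)^{1/2}$ and $S_n:=\sum_{l\leq n}2\rho_l$. The inequality between the derivatives is the case $n=s-1$ of
$$\sum_{l=0}^{n}\frac{2\rho_l}{A_l^2}\leq\frac{S_n}{A_n}.$$
This holds for $n=0$ because $A_0\geq1$. For the inductive step, write $p=\rho_n\geq\frac32$, $A=A_n$ and $B=A_{n-1}$. We need
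$$S_{n-1}\,\frac{A-B}{B}\leq2p\,\frac{A-1}{A}.$$
We have
$$A-B=\frac{(2p-1)\sigma^2}{A+B},\qquad A-1=\frac{p^2\sigma^2}{A+1},$$
and $S_{n-1}=(p-\frac12)^2-(c-\frac12)^2\leq(p-\frac12)^2$. So it suffices to check that
$$\left(p-\tfrac12\right)^3\leq p^3\cdot\frac{B}{A}\cdot\frac{A+B}{A+1}.$$
Since $B\geq1$ and $B/A\geq(p-1)/p$, the right-hand side is at least $p^2(p-1)$. Finally,
$$p^2(p-1)-\left(p-\tfrac12\right)^3=\tfrac12p\left(p-\tfrac32\right)+\tfrac18>0.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Number the chosen roots so that they correspond to $w_1,\ldots,w_m$, and let $U:=a/R\in(0,1)$. If $|w|>a$, then $(w-a)(\bar w+a)=|w|^2-a^2+2ia\operatorname{Im}w$ has positive real part, so
$$\alpha(w)\leq\arctan\frac{2a|w|}{|w|^2-a^2}=2\arctan\frac{a}{|w|}.$$
By the concavity of $\arctan$, the average of $\alpha(w_1),\ldots,\alpha(w_m)$ is at most $2\arctan U$.

Apply Lemmas \ref{angles} and \ref{theta} with $\varphi:=2\arctan(\sinh2U)$. The substitution $\psi=2\arctan(\sinh u)$ has $d\psi=2\sech u\,du$, and it gives
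\begin{equation}\label{count}
\pi m\,(\varphi-2\arctan U)\leq\frac{sd}{a}\,\Lambda,\qquad\Lambda:=\int_0^{2U}2u\sech u\,du.
\end{equation}
On $(0,2]$ the function $(\cosh u-1-u^2/2)/u^4$ is increasing, and its value at $2$ is less than $\frac1{16}$. Hence $\cosh u\leq(1+u^2/4)^2$ there. As $\varphi=\int_0^{2U}2\sech u\,du$, we obtain
$$2U\varphi-\Lambda=2\int_0^{2U}(2U-u)\sech u\,du\geq2\int_0^{2U}\frac{2U-u}{(1+u^2/4)^2}\,du=4U\arctan U.$$
Thus $0<\Lambda\leq2U(\varphi-2\arctan U)$, and \eqref{count} yields $\pi m\leq2Usd/a=2sd/R$.

A root with $|w|>a$ is not real, so the last assertion follows by choosing it together with its conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $s=d$, so that $c=\frac12$, $a=d-\frac12$ and $\rho_l=l+\frac12$. Let $R:=|z_m+\frac12|$. If $R>a$, we apply Theorem \ref{degree} to $z_1,\ldots,z_m$, whose distances from $-\frac12$ have harmonic mean at least $R$. If $R\leq2d/\pi$, the claim holds because $m\leq d$. We may therefore assume that $2d/\pi<R\leq d-\frac12$, which forces $d\geq2$. In this range we average $\log|g|$ over a segment of the imaginary axis.

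Let $\eta:=2d/5$. Write $w\in\mathbf{C}$ as $w=\frac{i\eta}{2}(\xi+\xi^{-1})$ with $|\xi|\geq1$, and put $\gamma(w):=\log|\xi|\geq0$. Then $|w|\leq\eta\cosh\gamma(w)$, and $\gamma(w)=\arsinh(|w|/\eta)$ for real $w$. From
$$i\eta\cos\theta-w=-\frac{i\eta}{2}\,\xi\,(1-e^{i\theta}/\xi)(1-e^{-i\theta}/\xi)$$
we get
$$\frac1\pi\int_0^\pi\log|i\eta\cos\theta-w|\,d\theta=\log\frac\eta2+\gamma(w).$$
Normalize so that $\sum_jh_j=1$, which makes $g$ monic. For real $y$ we have $|g_j(iy)|\leq|g_0(iy)|$, since $\rho_l\leq\rho_{l+d-j}$ for $l<j$. Hence $|g(iy)|\leq|g_0(iy)|$. Taking logarithms and averaging over $y=\eta\cos\theta$ gives
\begin{equation}\label{segment}
m\arcosh\frac{R}{\eta}\leq\sum_{\nu=1}^{d}\gamma(w_\nu)\leq\sum_{l=0}^{d-1}\arsinh\frac{l+\frac12}{\eta}.
\end{equation}
A concave differentiable function $H$ satisfies
$$H\left(l+\tfrac12\right)\leq\int_l^{l+1}H(y)\,dy+\frac{H'(l)-H'(l+1)}{8}.$$
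So the right-hand side of \eqref{segment} is at most
$$d\left(\arsinh\frac52-\frac{\sqrt{29}-2}{5}\right)+\frac{5}{16d}\left(1-\frac{2}{\sqrt{29}}\right)<0.9703\,d+\frac{0.197}{d}.$$
This is less than $1.02\,d$ for $d=2$, and less than $0.993\,d$ for $d\geq3$.

Now let $Q(r):=\frac{2}{\pi r}\arcosh\frac{5r}{2}$. Then
$$Q(2/\pi)>1.04,\qquad Q(3/4)>1.05,\qquad Q(1)>0.997.$$
Because $\arcosh$ is concave, a lower bound for $Q$ at the two ends of an interval holds throughout that interval. The number $R/d$ lies in $[\frac2\pi,\frac34]$ if $d=2$, and in $[\frac2\pi,1]$ in general. In all cases, then, \eqref{segment} gives
$$m\arcosh\frac{R}{\eta}\leq d\,Q\left(\frac Rd\right)=\frac{2d^2}{\pi R}\arcosh\frac{R}{\eta}.$$
Since $R>\eta$, we conclude that $m\leq2d^2/(\pi R)$.
\end{proof}

We turn to the examples. For $q=1$, simplices with $h^*$-polynomial $(1+x)^k$ were constructed from the binary numeral system by Solus, \cite{So}. We use his weights and repeat each of them $q$ times, a familiar way of replacing $x$ by $x^q$; compare \cite{Pa} and \cite{BH}. The large roots in the case $k=1$ were studied by Higashitani, \cite{Hi}.

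\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $v\in\mathbf{Q}^{d+1}$ consist of $q$ copies of the block $(2^{-1},2^{-2},\ldots,2^{-k},2^{-k})$, followed by zeros. The coordinate sum is integer-valued on the lattice $M:=\mathbf{Z}^{d+1}+\mathbf{Z}v$. Let $P$ be the convex hull of the standard basis vectors, regarded as a lattice simplex for $M$. The lattice points of $nP$ are the non-negative points of $M$ with coordinate sum $n$. Each non-negative point of $M$ is uniquely the sum of a non-negative integer vector and a vector of fractional parts $\{rv\}$ with $0\leq r<2^k$. The coordinate sum of $\{rv\}$ is
$$q\left(\sum_{l=1}^{k}\left\{\frac{r}{2^l}\right\}+\frac{r}{2^k}\right).$$
Each non-zero binary digit of $r$ contributes exactly $1$ to the expression in parentheses. Hence the $h^*$-polynomial of $P$ is $(1+x^q)^k$.

(2) Suppose the claim fails for some $\varepsilon$, and take a sequence of counterexamples with $q\to\infty$. All limits below are along this sequence. Put $z=-dq/\zeta$ and $F(\zeta):=f_{k,q,d}(z)/b_0(z)$. Since $b_j(z)=b_0(z-j)$,
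$$F(\zeta)=\sum_{j=0}^{k}\binom kje^{j\zeta}E(\zeta,j),\qquad E(\zeta,y):=e^{-\zeta y}\prod_{l=1}^{d}\left(1+\frac{\zeta y}{d-l\zeta/q}\right).$$
For $q>2\pi$ the function $F$ is holomorphic on the disc $D:=\{|\zeta|<2\pi\}$, and $F(0)=2^k$.

Fix $C\geq1$, and let $\zeta\in D$ and $|y|\leq(C+1)k$. Since $k/d\leq1/q$, for large $q$ the logarithm of each factor in the product is $\zeta y/d+O(k/(dq))$. Thus $|E(\zeta,y)|\leq N$, where $N=e^{O(k/q)}$ and the implied constants depend only on $C$. Let $\Delta$ be the forward difference operator in $y$. For $l\leq k$, the number $\Delta^lE(\zeta,0)$ is an average of values of $\partial_y^lE$ on $[0,l]$. Cauchy's estimate on discs of radius $Ck$ therefore gives
$$|\Delta^lE(\zeta,0)|\leq\frac{l!\,N}{(Ck)^l}\leq\frac{N}{C^l}.$$
Expanding $(1+e^\zeta+e^\zeta\Delta)^k$, we obtain
$$|F(\zeta)|=\left|\sum_{l=0}^{k}\binom kl(1+e^\zeta)^{k-l}e^{l\zeta}\,\Delta^lE(\zeta,0)\right|\leq N\left(|1+e^\zeta|+\frac{|e^\zeta|}{C}\right)^k.$$
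So the subharmonic functions $u:=\frac1k\log|F|$ are uniformly bounded above on $D$, and $u(0)=\log2$. As $C$ is arbitrary, $\limsup u(\zeta)\leq\log|1+e^\zeta|$.

We now use the compactness theorem for subharmonic functions, \cite[Theorem 4.1.9]{Ho}. It states that a locally uniformly bounded above sequence of subharmonic functions on a domain either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\mathrm{loc}}$ to a subharmonic function $u_\infty$. Along that subsequence, $\limsup u\leq u_\infty$ everywhere, with equality almost everywhere. In our situation the second alternative holds, and $u_\infty(0)\geq\log2$. The function $u_\infty-\log|1+e^\zeta|$ is subharmonic on the connected set $D\setminus\{\pm\pi i\}$. It is non-positive almost everywhere, hence everywhere on that set, and it is non-negative at $0$. By the maximum principle it vanishes identically.

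Taking Laplacians, we see that $\frac1k$ times the counting measure of the zeros of $F$ converges weakly on $D$ to the sum of the unit masses at $\pm\pi i$. So eventually $F$ has more than $(2-\varepsilon)k$ zeros with $|\zeta|<(1+\varepsilon)\pi$. These give roots of $f_{k,q,d}$ with $|z|>dq/((1+\varepsilon)\pi)$, and hence with $|z+\frac12|>(1-\varepsilon)dq/\pi$ once $q$ is large. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asymptotic}]
Stanley's theorem and Theorem \ref{main} give $e_m(d)\leq r_m(d)\leq2d^2/(\pi m)$. If $m\to\infty$ and $m/d\to0$, apply Theorem \ref{sharp} with $k=\lceil m/(2-\varepsilon)\rceil$ and $q=\lfloor(d+1)/(k+1)\rfloor$. Then $q\sim(2-\varepsilon)d/m\to\infty$, so
$$e_m(d)\geq(1-\varepsilon-o(1))(2-\varepsilon)\frac{d^2}{\pi m},$$
and we let $\varepsilon\to0$. If $k$ is fixed and $\varepsilon<1/k$, then Theorem \ref{sharp} provides at least $2k$ large roots. Take $q=\lfloor d/k\rfloor$ for $r_{2k}(d)$ and $q=\lfloor(d+1)/(k+1)\rfloor$ for $e_{2k}(d)$, and again let $\varepsilon\to0$.
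\end{proof}

For the largest root, the extremal SNN polynomials and the Ehrhart polynomials of \cite{BHW} differ by a factor of $2$, as was observed in \cite{BD}. Corollary \ref{asymptotic} shows that any such gap closes further down the list of roots: for the $k^{th}$ conjugate pair it is asymptotically at most $1+\frac1k$. In the whole range $m\to\infty$, $m=o(d)$, non-negativity alone determines to first order how large the $m^{th}$ root of an Ehrhart polynomial can be.

We have not determined the exact constant for Ehrhart polynomials when $k$ is fixed; our results place it between $1/(\pi(k+1))$ and $1/(\pi k)$. Nor do we claim that Theorem \ref{main} is sharp when $m$ is proportional to $d$.

\end{document}
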